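\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\complex}{\mathbb{C}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\nullspace}{\mathcal{N}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\linspan}{span}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{On uniqueness almost everywhere for discrete inverse problems:\\
a proof by counting eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the recovery of the edge weights (conductivity) or nodal
weights (Schr\"odinger potential) of a finite graph from boundary data.
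Boyer, Garzella and Guevara Vasquez proved that if products of solutions
span the space of unknowns for one pair of weights, then they do so for
almost every pair. Their proof relies on determinants and on the zero
sets of analytic functions of several variables. We give a short proof
that uses neither. The dimension of the span is read from the nullspace
of a linear system whose coefficients are affine in the weights. The
exceptional weights on a line then correspond to eigenvalues of a single
matrix, and polar coordinates finish the proof. One argument covers both
inverse problems, their linearizations, and real or complex weights.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Consider an electrical network whose wiring is known but which can be
probed only at a few terminals, the \emph{boundary} nodes. Each edge $e$
has a complex conductivity $\gamma(e)$, and each \emph{interior} node $i$
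may lose current to the ground through an admittance $q(i)$, the
Schr\"odinger potential. We impose voltages at the terminals and record
the resulting currents. This leads to two questions.
\begin{itemize}
 \item[] \textbf{Conductivity problem}: do the recordings determine
 $\gamma$ when $q=0$?
 \item[] \textbf{Schr\"odinger problem}: do they determine $q$ when
 $\gamma$ is given?
\end{itemize}

Two different conductivities can be told apart whenever the edgewise
products of their voltage drops span all functions on the edges. The main
theorem of Boyer, Garzella and Guevara Vasquez \cite[Theorem~5.2]{BGG}
states that this spanning property, once it holds for one pair of
conductivities with positive real part, holds for almost all such pairs.
They also prove its counterpart for potentials \cite[Theorem~6.2]{BGG}.

We give a simpler proof of both theorems. The idea is to keep the network
equations as constraints instead of following their solutions as the
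weights vary. Voltages depend on the weights in a complicated way, but
the equations are affine in the weights. This remains so for products of
voltages if we regard $u(x)v(y)$ as one unknown $X(x,y)$ that solves an
equation in each variable. The theorem then reduces to the fact that a
matrix has finitely many eigenvalues.

\subsection{Applications}
The theorem justifies testing a graph by one rank computation, and its
version along lines shows that only finitely many step lengths in
Newton's method can destroy the injectivity of the Jacobian
\cite[\S5.3 and \S7.1]{BGG}. Our proof bounds the number of these step
lengths by the square of the number of nodes.

\subsection{Contents}
Earlier results are recalled in \S\ref{sec:related}, and the two methods
of proof are compared in \S\ref{sec:compare}. The setting is fixed in
\S\ref{sec:dsc}. Conductivities are treated in \S\ref{sec:cond} and
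potentials in \S\ref{sec:schroe}, and \S\ref{sec:discussion} comments on
the scope of the method. The whole proof of the main theorem consists of
lemma~\ref{lem:dir} and \S\ref{sec:proof}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Related work}\label{sec:related}
We recall results for special graphs (\S\ref{sec:special}) and for
general graphs (\S\ref{sec:general}), and then the sources of the devices
we borrow (\S\ref{sec:tools}).

\subsection{Uniqueness on special graphs}\label{sec:special}
The circular planar graphs on which all positive conductivities can be
recovered were characterized by Colin de Verdi\`ere \cite{CdV} and by
Curtis, Ingerman and Morrow \cite{CIM}. Deng and Jin \cite{DJ} prove
uniqueness on lattices in higher dimensions. These results have no
exceptional set, but they are tied to a particular geometry.

\subsection{Uniqueness almost everywhere}\label{sec:general}
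The statements we reprove are due to \cite{BGG}, where the strategy of
Sylvester and Uhlmann \cite{SU} is adapted to graphs. The most compact
version of their argument that we know is in the extension to matrix
valued weights by Guevara Vasquez, Draper, Tse, Wallengren and Zheng
\cite[\S2.3]{GDTWZ}. That paper also records a shortcut suggested by
Druskin: a nonconstant analytic forward map separates almost all pairs of
weights. The shortcut gives neither the spanning property nor the
injectivity of the Jacobian, and for the latter \cite{GDTWZ} again uses
an analytic determinant.

\subsection{Lifting and matrix pencils}\label{sec:tools}
Replacing a product $uv^T$ by a matrix unknown is the lifting familiar
from phase retrieval \cite{CSV}. Alberti, Petit and Sanna \cite{APS} lift
the product of a solution and a potential in the Calder\'on problem.
Trading the rank of a rational matrix for that of a larger affine one is
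the principle behind Rosenbrock's system matrix \cite{Ros}, and Corbett,
Guevara Vasquez, Royzman and Yang \cite{CGRY} keep the voltages as
unknowns in network problems with internal data. It is classical that the
rank of a matrix pencil drops at only finitely many points
\cite[Chapter~XII]{Gan}. What we add is the dimension formula of
lemma~\ref{lem:dim}, which brings these ideas to bear on the theorem of
\cite{BGG}. No result from the works above is assumed in our proofs.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Relation with the analytic continuation approach}
\label{sec:compare}
The proof in \cite{BGG,GDTWZ} writes the products of solutions in terms
of inverses of blocks of Laplacians, expresses the spanning property by
maximal minors, and shows with the cofactor formula that these minors are
analytic. It then quotes the theorem that a nonzero analytic function of
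several variables on a connected open set vanishes only on a null set.
One can clear denominators and use the same theorem for polynomials
instead, but the cofactors, the minors and a zero set theorem in several
variables are still needed.

None of these steps appears here, and the proof of the main theorem uses
no information on how solutions vary with the weights, not even
continuity. Its ingredients are the rank--nullity theorem, the bound $r$
on the number of eigenvalues of an $r\times r$ matrix, and integration in
polar coordinates. Moreover, the statements for the linearized problem,
for lines and for real weights, each of which calls for a variant of the
argument in \cite{BGG}, become special cases of one theorem.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The discrete conductivity and Schr\"odinger problems}
\label{sec:dsc}
We follow the notation of \cite{BGG}. The facts in this section are
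standard and are proved only to keep the paper self-contained.

\subsection{Preliminaries}
Let $(V,E)$ be a finite connected graph with at least one edge. Its nodes
are split into a nonempty boundary $B$ and an interior $I$. Subscripts
denote restrictions of vectors and blocks of matrices, $\odot$ is the
entrywise product, $\nullspace$ is the nullspace, and
$\complex_\zeta=\{w\in\complex \mid \Re w>\zeta\}$. Orient the edges
arbitrarily and let $(\nabla u)(e)=u(i)-u(j)$ for the edge $e$ from $i$
to $j$. The \emph{Laplacian} with conductivity $\gamma\in\complex^E$ is
\[
 L_\gamma=\nabla^T\diag(\gamma)\nabla=L_\gamma^T.
\]
A potential $q\in\complex^I$ is extended by zero to $B$, and we put
$L_{\gamma,q}=L_\gamma+\diag(q)$.

\subsection{The Dirichlet problem}
A function $u\in\complex^V$ is \emph{$\gamma,q$ harmonic} if
$(L_{\gamma,q}u)_I=0$. The $\gamma,q$ Dirichlet problem is
\emph{well-posed} if $(L_{\gamma,q})_{II}$ is invertible, so that each
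vector of boundary values has exactly one harmonic extension. This is
automatic if $I$ is empty. Otherwise we use the following condensed form
of the energy argument in \cite[Theorem~4.1]{BGG}.

\begin{lemma}\label{lem:dir}
Let $\gamma\in\complex_0^E$ and
$\zeta=-\lambda_{\min}(\Re(L_\gamma)_{II})$. Then $\zeta<0$, and the
$\gamma,q$ Dirichlet problem is well-posed for all
$q\in\complex_\zeta^I$, in particular for $q=0$.
\end{lemma}
\begin{proof}
Let $u\neq0$ vanish on $B$. The graph is connected, so $\nabla u\ne0$ and
\[
 \Re\big[u_I^*(L_\gamma)_{II}u_I\big]
 =u_I^*\big[\Re(L_\gamma)_{II}\big]u_I
 =\sum_{e\in E}\Re\gamma(e)\,|(\nabla u)(e)|^2>0 .
\]
Hence $\zeta<0$ and
$\Re[u_I^*(L_{\gamma,q})_{II}u_I]\geq
\sum_{i\in I}(\Re q(i)-\zeta)|u(i)|^2>0$. Thus
$(L_{\gamma,q})_{II}$ is injective.
\end{proof}

\subsection{Boundary data and a Green identity}
For a well-posed problem the data is the \emph{Dirichlet to Neumann map},
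defined by $\Lambda_{\gamma,q}v_B=(L_{\gamma,q}v)_B$ for $\gamma,q$
harmonic $v$. For such $v$ and any $u\in\complex^V$ we have
$u^TL_{\gamma,q}v=u_B^T\Lambda_{\gamma,q}v_B$. Taking $u$ harmonic as
well shows that $\Lambda_{\gamma,q}$ is symmetric, so the equality holds
as soon as either of $u,v$ is harmonic. If $u$ is $\gamma_1,q_1$ harmonic
and $v$ is $\gamma_2,q_2$ harmonic, subtraction gives
\begin{equation}\label{eq:green}
 u_B^T(\Lambda_{\gamma_1,q_1}-\Lambda_{\gamma_2,q_2})v_B
 =(\gamma_1-\gamma_2)^T(\nabla u\odot\nabla v)
 +(q_1-q_2)^T(u_I\odot v_I).
\end{equation}
This identity \cite[Lemmas~5.1 and 6.1]{BGG} is needed only for the
corollaries.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Solvability for the conductivity problem}\label{sec:cond}
We first recall why products of solutions matter (\S\ref{sec:prod}). The
main theorem and its consequences are stated in \S\ref{sec:main}, and the
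theorem is proved in \S\ref{sec:proof}.

\subsection{Products of solutions}\label{sec:prod}
Let $\Omega=\complex_0^E\times\complex_0^E$. For
$z=(\gamma_1,\gamma_2)\in\Omega$ define
\[
 P(z)=\linspan\{\nabla u\odot\nabla v \mid
 u\text{ is $\gamma_1,0$ harmonic},\ v\text{ is $\gamma_2,0$ harmonic}\}
 \subset\complex^E.
\]
By \eqref{eq:green}, if $P(z)=\complex^E$ then
$\Lambda_{\gamma_1,0}=\Lambda_{\gamma_2,0}$ forces $\gamma_1=\gamma_2$.
Since matrix inversion is continuous, so is the dependence of a harmonic
extension on $\gamma$. Thus \eqref{eq:green} also gives, for $\gamma,0$
harmonic $u$ and $v$,
\[
 u_B^T(\Lambda_{\gamma+h,0}-\Lambda_{\gamma,0})v_B
 =h^T(\nabla u\odot\nabla v)+o(\|h\|).
\]
The Jacobian of $\gamma\mapsto\Lambda_{\gamma,0}$ is therefore injective
exactly when $P(\gamma,\gamma)=\complex^E$. In this case the linearized
problem is called \emph{solvable} at $\gamma$.

\subsection{Uniqueness almost everywhere}\label{sec:main}
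The first assertion below is \cite[Theorem~5.2]{BGG}. It is the case
$S=\complex^E\times\complex^E$ of (ii).

\begin{theorem}[Conductivities]\label{thm:main}
Suppose that $P(\rho)=\complex^E$ for some
$\rho=(\rho_1,\rho_2)\in\Omega$. Then $P(z)=\complex^E$ for almost every
$z\in\Omega$. More precisely, the set
$Z=\{z\in\Omega\mid P(z)\neq\complex^E\}$ has the following properties.
\begin{itemize}
 \item[(i)] For each $\delta\in\complex^E\times\complex^E$, at most
 $|V|^2$ numbers $t\in\complex$ satisfy $\rho+t\delta\in Z$.
 \item[(ii)] If $S\subset\complex^E\times\complex^E$ is a real affine
 subspace of positive dimension containing $\rho$, then $Z\cap S$ has
 Lebesgue measure zero in $S$.
\end{itemize}
\end{theorem}

The next three statements recover \cite[Corollaries~5.3, 5.5--5.7 and
Remark~5.8]{BGG}.

\begin{corollary}\label{cor:pairs}
Suppose that $P(\rho)=\complex^E$ for some $\rho\in\Omega$, as is the
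case if the linearized problem is solvable somewhere. Then
$\Lambda_{\gamma_1,0}\ne\Lambda_{\gamma_2,0}$ for almost all
$(\gamma_1,\gamma_2)\in\Omega$, and every level set
$M\subset\complex_0^E$ of $\gamma\mapsto\Lambda_{\gamma,0}$ has measure
zero.
\end{corollary}
\begin{proof}
A pair with equal data lies in $Z$ or on the diagonal
$\{\gamma_1=\gamma_2\}$, and both sets are null. In particular
$M\times M$ is null. As $M$ is closed in $\complex_0^E$, it is measurable
and hence null.
\end{proof}

\begin{corollary}\label{cor:lin}
Solvability of the linearized problem at one $\gamma\in\complex_0^E$
implies its solvability almost everywhere in $\complex_0^E$. Moreover,
for such $\gamma$ and any $h\in\complex^E$, each of the equalities
\[
 P(\gamma+th,\gamma+th)=\complex^E
 \quad\text{and}\quad
 P(\gamma,\gamma+th)=\complex^E
\]
fails for at most $|V|^2$ numbers $t\in\complex$ with
$\gamma+th\in\complex_0^E$.
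\end{corollary}
\begin{proof}
Take $\rho=(\gamma,\gamma)$. Use (ii) with $S$ the diagonal, and (i) with
$\delta=(h,h)$ and $\delta=(0,h)$.
\end{proof}

\begin{remark}\label{rem:real}
For real weights, the real and imaginary parts of a harmonic function are
harmonic. So $P(z)=\complex^E$ if and only if the products of real
solutions span $\real^E$. The real versions of the theorem and
corollaries follow by taking for $S$ the space $\real^E\times\real^E$ or
its diagonal.
\end{remark}

\subsection{Proof of uniqueness almost everywhere}\label{sec:proof}
For a matrix $X\in\complex^{V\times V}$ let $\pi(X)\in\complex^E$ be the
diagonal of $\nabla X\nabla^T$, so that
$\pi(uv^T)=\nabla u\odot\nabla v$. For
$z=(\gamma_1,\gamma_2)\in\complex^E\times\complex^E$ define a linear map
$T_z$ on $\complex^{V\times V}$ by
\begin{equation}\label{eq:T}
 T_zX=\big(\,(L_{\gamma_1}X)_{IV},\ (XL_{\gamma_2})_{VI},\ \pi(X)\,\big).
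\end{equation}
Note that $T_z$ is an affine function of $z$.

\begin{lemma}[Dimension formula]\label{lem:dim}
For every $z\in\Omega$,
\[
 \dim P(z)=|B|^2-\dim\nullspace(T_z).
\]
\end{lemma}
\begin{proof}
Let $H$ be the subspace on which the first two components of $T_z$
vanish. It consists of the matrices with $\gamma_1,0$ harmonic columns
and $\gamma_2,0$ harmonic rows. For $i\in B$, let $u_i$ and $v_i$ be the
$\gamma_1,0$ and $\gamma_2,0$ harmonic extensions of the $i$-th unit
vector of $\complex^B$ (lemma~\ref{lem:dir}). Expanding the columns of
$X\in H$ by their boundary values, and then its rows, we get
\[
 X(x,y)=\sum_{i\in B}u_i(x)X(i,y)
       =\sum_{i,j\in B}u_i(x)X(i,j)v_j(y),\qquad x,y\in V.
\]
So the $|B|^2$ matrices $u_iv_j^T\in H$ span $H$, and they are
independent because their $BB$ blocks are. Hence $\dim H=|B|^2$ and
$\pi(H)=P(z)$. The nullspace of $\pi|_H$ is $\nullspace(T_z)$, so the
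formula is the rank--nullity theorem for $\pi|_H$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
Let $r=\rank T_\rho\leq|V|^2$. By lemma~\ref{lem:dim},
\[
 Z=\{z\in\Omega\mid \dim P(z)<\dim P(\rho)\}
  =\{z\in\Omega\mid\rank T_z<r\}.
\]

(i) Since $T_\rho$ has rank $r$, there are linear maps $F,G$ for which
$GT_\rho F$ is the $r\times r$ identity matrix $\mathbb{I}$. Since $T_z$
is affine in $z$,
\[
 G\,T_{\rho+t\delta}\,F=\mathbb{I}-tK
\]
for an $r\times r$ matrix $K$ independent of $t$. If $\rho+t\delta\in Z$,
the left side has rank less than $r$. Then $t\neq0$ and $1/t$ is an
eigenvalue of $K$, which leaves at most $r$ values of $t$.

(ii) The set $Z$ is closed in the open set $\Omega$, because $r$
independent columns of $T_z$ stay independent under a small change of
$z$. Hence $Z\cap S$ is measurable. Let $n=\dim S$ and let $\Sigma$ be
the sphere of unit vectors parallel to $S$. In polar coordinates centered
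at $\rho$, the measure of $Z\cap S$ is
\[
 \int_\Sigma\int_0^\infty
 \mathbf{1}_Z(\rho+t\delta)\,t^{n-1}\,dt\,d\delta ,
\]
and every inner integral vanishes by (i).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Solvability for the Schr\"odinger problem}\label{sec:schroe}
Assume that $I$ is nonempty and fix $\gamma\in\complex_0^E$. Let
$W\subset\complex^I$ be the open set of all $q$ for which the $\gamma,q$
Dirichlet problem is well-posed. For $z=(q_1,q_2)\in W\times W$ define
\[
 Q(z)=\linspan\{u_I\odot v_I\mid
 u\text{ is $\gamma,q_1$ harmonic},\ v\text{ is $\gamma,q_2$ harmonic}\}
 \subset\complex^I.
\]
By lemma~\ref{lem:dir} we have $\complex_\zeta^I\subset W$, so the next
result contains \cite[Theorem~6.2]{BGG}.

\begin{theorem}[Schr\"odinger potentials]\label{thm:schroe}
Suppose that $Q(p)=\complex^I$ for some $p\in W\times W$. Then
$Q(z)=\complex^I$ for almost every $z\in W\times W$. The set of
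exceptions has properties \textup{(i)} and \textup{(ii)} of
theorem~\ref{thm:main}, with $p$ and $I$ in place of $\rho$ and $E$.
\end{theorem}
\begin{proof}
Now let $\pi(X)=(X(i,i))_{i\in I}$, so that $\pi(uv^T)=u_I\odot v_I$, and
replace \eqref{eq:T} by
\[
 T_zX=\big(\,(L_{\gamma,q_1}X)_{IV},\ (XL_{\gamma,q_2})_{VI},\
 \pi(X)\,\big).
\]
This map is affine in $z$, and harmonic extensions exist and are unique
for $z$ in the open set $W\times W$. Both proofs in \S\ref{sec:proof}
therefore apply word for word, with $W\times W$ for $\Omega$, $Q$ for
$P$, and $\gamma,q_k$ harmonic functions for $\gamma_k,0$ harmonic ones.
\end{proof}

As in \S\ref{sec:prod}, identity \eqref{eq:green} shows that distinct
potentials with $Q(q_1,q_2)=\complex^I$ have distinct data, and that the
Jacobian of $q\mapsto\Lambda_{\gamma,q}$ is injective exactly when
$Q(q,q)=\complex^I$. Corollaries~\ref{cor:pairs} and \ref{cor:lin} and
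remark~\ref{rem:real} thus hold for potentials in $W$, with the same
proofs. This recovers \cite[Corollaries~6.4--6.7 and Remark~6.8]{BGG}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion}\label{sec:discussion}
The proof uses three features of the model: the equations are affine in
the weights, the Dirichlet problem is well-posed on an open set of
weights, and solutions are multiplied by a fixed bilinear map. The set of
weights need not be connected, and neither need the subgraph on the
interior nodes, which is assumed connected in \cite{BGG}. The argument
does rely on the affine dependence, so it does not replace analyticity in
the abstract setting of \cite[\S2]{GDTWZ}, where solutions may be
arbitrary analytic functions of the parameters.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
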